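# Stabilization of Rolls by the Centrifugal Force in Rotating Rayleigh-Bénard Convection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Scheel, Cross, and Ahlers found by experiment and simulation that the centrifugal force replaces domain chaos by ordered rolls in the outer part of a large rotating sample. We derive the stabilization of rolls from the Boussinesq equations with rigid plates, treating the centrifugal acceleration as locally uniform. Under the standard assumptions on the onset of convection, we prove a sharp criterion for stability against all three-dimensional disturbances, including sidebands, mean flow, and a triad resonance that the centrifugal force creates. Stable rolls exist near onset even above the Küppers-Lortz rotation rate $\Omega_c$. Just above $\Omega_c$ they first appear at a radius proportional to $[\varepsilon(\Omega-\Omega_c)]^{1/2}$, with a unique orientation, and we give both in closed form. For the experimental parameters, a Galerkin evaluation gives an angle of $39^\circ$ between the wave vector and the radius at onset. The angle rises to about $64^\circ$–$70^\circ$ above onset, compared with the measured $74^\circ$. The critical Rayleigh number falls by less than 0.1%, so the reported 3% decrease is not a bulk centrifugal effect.

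## I. Introduction

A horizontal fluid layer heated from below begins to convect when the Rayleigh number $R$ passes a critical value $R_c$. If the layer rotates about the vertical faster than a rate $\Omega_c$, straight rolls are unstable to oblique rolls however small $\varepsilon=R/R_c-1$ is [1–3]. This Küppers-Lortz (KL) instability leads to domain chaos [4–6].

The classical theory omits centrifugal buoyancy. Becker *et al.* [7] showed that this omission fails in wide samples. At radius-to-height ratio $\Gamma=80$ they saw a hybrid state, with a chaotic core inside an annulus of almost steady, almost radial rolls. Simulations with an enhanced centrifugal term gave a similar pattern. As an indicator of the transition they proposed the ratio $\mathcal A$ of the centrifugal term to the Coriolis term. They did not calculate the stability or the orientation of the rolls.

The closest theory is that of Roxin and Riecke [8], who studied a Swift-Hohenberg model for convection with modulated rotation. They showed that anisotropy can suppress the KL instability, and that an anisotropy growing with radius can produce a chaotic core inside a spiral. The qualitative mechanism used here is theirs. Their anisotropy was a free parameter, and their stability limit was found numerically from two amplitude equations without sidebands. Rotating convection in an imposed shear flow is treated in Ref. [9]. Other work on centrifugal buoyancy concerns rapid rotation [10], narrow cylinders [11], or turbulence [12].

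In this paper we solve the roll stability problem near onset for the fluid equations themselves. To our knowledge this has not been done with centrifugal buoyancy included. The result replaces the force ratio $\mathcal A$ by an exact threshold, fixes the roll angle, and reveals a resonance that is absent from the model of Ref. [8].

We first specify the equations and the coefficients that enter the theory. We then state two theorems and compare them with Ref. [7]. The proofs and the evaluation of the coefficients are in the Appendices.

## II. Details of the Model

Lengths are scaled by the layer height $d$ and time by the thermal diffusion time. The equations of Ref. [7] can be written

$$
\begin{aligned}
\sigma^{-1}(\partial_t+\mathbf u\cdot\nabla)\mathbf u&=-\nabla P+\nabla^2\mathbf u+RT(\hat z-\mathbf F)-2\Omega\,\hat z\times\mathbf u,\\
(\partial_t+\mathbf u\cdot\nabla)T&=\nabla^2T,\qquad \nabla\cdot\mathbf u=0,
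\end{aligned}\tag{1}
$$

with $\mathbf u=0$ and $T=\mp1/2$ at $z=\pm1/2$. Here $\sigma$ is the Prandtl number, $\Omega$ is the rotation rate in viscous units, and

$$
\mathbf F=\beta\sigma\Omega^2\,\mathbf r/R_c ,\tag{2}
$$

where $\beta$ is the expansion coefficient times the critical temperature difference. The magnitude $F$ is the local Froude number. Throughout, $R_c$ denotes the threshold at $F=0$.

Far from the axis, $\mathbf F$ changes little over a roll. We therefore take the limit $r\to\infty$ at fixed $F$, in which $\mathbf F$ is a constant vector. **Our theorems concern these local equations in an unbounded layer.** "Stable at radius $r$" means stable for the corresponding value of $F$. The side wall is not included.

The basic state has $T=-z$ and a horizontal large-scale circulation (LSC). Its complex velocity $W=U_r+iU_\varphi$ solves $W''-2i\Omega W+RFz=0$, so that

$$
W=\frac{RF}{2i\Omega}\left[z-\frac{\sinh(\sqrt{2i\Omega}\,z)}{2\sinh(\sqrt{2i\Omega}/2)}\right].\tag{3}
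$$

Besides horizontal translations, the equations have three symmetries:

- (S1) rotation about the vertical, acting also on $\mathbf F$;
- (S2) reflection in the mid-plane, with $T\to-T$ and $\mathbf F\to-\mathbf F$;
- (S3) inversion of all coordinates, with $(\mathbf u,T)\to-(\mathbf u,T)$ and $\mathbf F$ fixed.

We make two assumptions, both about the classical problem $F=0$.

- (H1) At $R=R_c$ the only non-decaying modes are stationary and have wave number $k_c$. Their eigenvalue $s$ is simple, their vertical velocity is even in $z$, and $\tau_0s=\varepsilon-\xi_0^2(q-k_c)^2+\cdots$ at wave number $q$, with $\tau_0,\xi_0^2>0$.
- (H2) Rolls bifurcate supercritically.

These properties are known from calculations in the experimental range $\sigma\approx1$, $\Omega\lesssim20$ [2,3,13]. From now on growth rates are measured in units of $1/\tau_0$.

We call rolls *stable* if every Bloch disturbance with nonzero Bloch vector decays, and *unstable* if one grows exponentially.

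## III. Theoretical considerations

Let $\theta$ be the angle from $\mathbf F$ to the wave vector $\mathbf q$, counted in the sense of rotation. The critical eigenvalue is real by (S3) and even in $\mathbf F$ by (S2). Its leading correction is therefore a quadratic form in $\mathbf F$, and (S1) gives

$$
s(\mathbf q)=\varepsilon_\theta-\xi_0^2(q-k_c)^2+\cdots,\qquad
\varepsilon_\theta=\varepsilon-F^2\left[a-b\cos2(\theta-\theta_0)\right],\tag{4}
$$

with $b\ge0$. Convection starts at $\varepsilon=(a-b)F^2$ with orientation $\theta_0$. Appendix C gives an exact formula for $a$, $b$, and $\theta_0$. The natural control parameter is

$$
\lambda=\varepsilon/F^2 .
$$

Normalize the roll amplitude $A$ so that $A^2=s(\mathbf k)$ to leading order, where $\mathbf k$ is the roll wave vector. At $F=0$, a critical disturbance at an angle $\phi$ to $\mathbf k$ grows at the rate $\varepsilon-G(\phi)A^2$. This defines the usual cubic coupling $G$, which is continuous, has period $180^\circ$, and satisfies $G(0)=2$ (Appendix A). The KL instability occurs when

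$$
\delta\equiv1-\min_\phi G(\phi)>0 .
$$

For $F\neq0$ the corresponding decay rate is

$$
S(\phi)=G(\phi)\,\varepsilon_\theta-\varepsilon_{\theta+\phi}.\tag{5}
$$

The centrifugal force also breaks the mid-plane symmetry that normally forbids quadratic interactions. Consider three critical waves with amplitudes $A_j$ and angles $\theta_j=\theta+120^\circ(j-1)$. Appendix A shows that $dA_j/dt$ contains the term

$$
i\gamma F\cos(\theta_j-\chi)\,\bar A_{j+1}\bar A_{j+2},\tag{6}
$$

where the real constants $\gamma$ and $\chi$ depend only on $\sigma$ and $\Omega$. At fixed $\lambda$ this term is as large as the cubic terms. Triad resonances of this kind are familiar from inclined layers [14]. The resonance enters the stability problem through

$$
\Pi=\gamma^2F^2\varepsilon_\theta\left[\cos^2(\theta-\chi)-\tfrac34\right].\tag{7}
$$

Since $S\propto F^2$ and $\Pi\propto F^4$ at fixed $\lambda$, the conditions below involve only $\lambda$ and $\theta$.

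## IV. Results

**Theorem 1.** *Assume (H1) and (H2). Fix $\lambda$ and $\theta$ with $\varepsilon_\theta>0$, and let $F>0$ be sufficiently small. Then steady rolls with orientation $\theta$ and wave number $k=k_c+F^{3/2}$ exist. They are stable if*

$$
S(\phi)>0\ \text{ for all }\phi,\qquad\text{and}\qquad S(60^\circ)\,S(-60^\circ)>\Pi .\tag{8}
$$

*They are unstable if $S(\phi)<0$ for some $\phi$, or if $S(60^\circ)S(-60^\circ)<\Pi$. If $S(\phi)<0$ at an angle where $G(\phi)>0$, then the small-amplitude rolls with orientation $\theta$ are unstable for every wave number.*

The offset $F^{3/2}$ is small compared with the width of the band of rolls. It only serves to remove the marginal zigzag instability at the band center. The second condition in (8) follows from the first unless the wave director lies within $30^\circ$ of $\chi$.

Optimizing over $\theta$ gives the transition. When $\delta>0$, define

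$$
\lambda_*=a+b\Lambda,\qquad
\Lambda=\inf_{\phi:\;0<G(\phi)<1}\frac{|G(\phi)-e^{2i\phi}|}{1-G(\phi)} .\tag{9}
$$

**Theorem 2.** *Assume (H1), (H2), and $b>0$. In each statement $\lambda$ is fixed and $F$ is sufficiently small.*

*(a) For any $\Omega$ there is $\lambda_1>a-b$ such that the rolls of Theorem 1 with $\theta=\theta_0$ are stable for $a-b<\lambda<\lambda_1$.*

*(b) If $\delta>0$ and $\lambda>\lambda_*$, then small-amplitude rolls of every orientation and wave number are unstable.*

*(c) Suppose that at $\Omega=\Omega_c$ the function $G$ has a unique, nondegenerate minimum, at an angle $\phi_c\ne\pm60^\circ$. Then (b) is sharp for all $\Omega$ near $\Omega_c$ with $\delta>0$. The infimum in (9) is attained at an angle $\phi_*$, and the rolls of Theorem 1 with orientation*

$$
\theta_*=\theta_0+\tfrac12\arg\left[G(\phi_*)-e^{-2i\phi_*}\right]\tag{10}
$$

*are stable for $\lambda_2<\lambda<\lambda_*$, where $\lambda_2$ is independent of $\Omega$. As $\lambda$ increases to $\lambda_*$, the set of stable orientations shrinks to $\theta_*$.*

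Part (a) shows that an arbitrarily weak centrifugal force removes the instability of rolls at onset. Parts (b) and (c), together with Eq. (2), give the structure of a hybrid state. No roll is stable inside the radius

$$
r_*=\frac{R_c}{\beta\sigma\Omega^2}\sqrt{\frac{\varepsilon}{\lambda_*}},\tag{11}
$$

and for $\Omega$ near $\Omega_c$ stable rolls exist immediately outside it. As $\delta\to0$,

$$
r_*\simeq\frac{R_c}{\beta\sigma\Omega^2}\sqrt{\frac{\varepsilon\,\delta}{2b\sin\phi_c}},\qquad
\theta_*\to\theta_0+45^\circ-\frac{\phi_c}{2},\tag{12}
$$

with $0<\phi_c<180^\circ$.

The indicator of Ref. [7] is $\mathcal A=\beta\sigma\Omega\Gamma z_0/(2u_0\sqrt\varepsilon)$, with $z_0=0.3$ and $u_0=12.3$. Equation (11) confirms this dependence on radius and $\varepsilon$. However, the critical value of $\mathcal A$ is not a fixed number of order one. It vanishes as $\delta^{1/2}\propto(\Omega-\Omega_c)^{1/2}$, because the anisotropy only has to overcome the KL growth rate.

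The first stable rolls are also not those that grow fastest from the basic state. They are turned in the sense of rotation, so that their KL competitors fall on an unfavorable orientation. The same preference holds well inside $r_*$. Suppose $G$ has a unique nondegenerate minimum at $\phi_m$. For $F^2\ll\varepsilon$, Eq. (B1) gives

$$
\max_\phi[-S(\phi)]=\delta(\varepsilon-aF^2)-bF^2\,\mathrm{Re}\!\left[e^{2i(\theta-\theta_0)}\big(G(\phi_m)-e^{2i\phi_m}\big)\right]+O(F^4/\varepsilon).
$$

The least unstable orientation is thus given by Eq. (10) with $\phi_m$ in place of $\phi_*$, independently of $r$ to this order.

Table I lists the coefficients for the Prandtl number of the large sample of Ref. [7]. They are Galerkin approximations evaluated by hand (Appendix C). The difference between the two bases indicates their accuracy but is not a rigorous error bound. The value of $b$ is far from zero both near $\Omega_c$ and at the experimental rotation rate.

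**Table I.** Coefficients of Eq. (4) for $\sigma=0.88$.

| $\Omega$ | basis | $k$ | $R_c$ | $a$ | $b$ | $\theta_0$ |
|---|---|---|---|---|---|---|
| 13 | small | 3.4 | 2063 | 0.73 | 0.80 | $47^\circ$ |
| 16.25 | small | 3.5 | 2226 | 0.78 | 0.86 | $41^\circ$ |
| 16.25 | large | 3.5 | 2175 | 0.76 | 0.80 | $39^\circ$ |

The value $\mathcal A=0.61$ quoted in Ref. [7] for $\Gamma=80$, $\varepsilon=0.05$, and $\Omega=16.25$ corresponds to $\beta=0.0098$. Hence $F=1.05\times10^{-3}\,r$, which is $0.084$ at the wall.

At the wall the least favored orientation is delayed by $(a+b)F^2\approx1.1\%$. The onset itself moves by only $(a-b)F^2$, which is $-0.05\%$ in the small basis and $-0.02\%$ in the large one. This agrees with the finding of Ref. [7] that the inner and outer thresholds coincide to within 0.2%. It does not support their suggestion that the centrifugal force caused the 3% decrease of the threshold in that sample. Such a decrease would require $a-b\approx-4$, and it would vary as $r^2$.

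Near the wall the measured angle between the wave director and the radius was about $74^\circ$, and it decreased at small $\varepsilon$. The rule that rolls align with the LSC does not explain this. Equation (3) shows that the LSC at $z=0.3$ is deflected by $38^\circ$, so that rule would give $52^\circ$.

The present theory gives $39^\circ$ at onset. For $\sigma\approx0.9$ the KL angle is near $40^\circ$ [2,3]. With that angle, Eq. (10) gives $64^\circ$ for $\delta\to0$ and $70^\circ$ for $\delta=0.3$. The theory therefore reproduces the turning of the rolls with $\varepsilon$ and comes within $10^\circ$ of the measured angle. This comparison assumes that the time-averaged orientation follows the least unstable one, which we have not proved.

The comparison for the radius is less favorable. With $\phi=40^\circ$, Eq. (11) gives $r_*\approx290\sqrt\varepsilon$ for $\delta=0.1$ and $490\sqrt\varepsilon$ for $\delta=0.3$. In the experiment the orientational fluctuations fell to half their central value near $r=35$ for $\varepsilon\gtrsim0.1$. Matching this at $\varepsilon=0.1$ would require $\delta\approx0.015$. Unless $\delta$ is that small, the observed ordering begins where straight rolls are still linearly unstable.

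## V. Summary and Conclusion

We have proved, for the local Boussinesq equations with rigid plates, that the centrifugal force stabilizes rolls against the KL instability. The criterion (8) covers all three-dimensional disturbances. It gives a window of stable rolls at onset, an explicit radius inside which no roll is stable, and, near $\Omega_c$, the exact radius and orientation of the first stable rolls. The calculated coefficients account approximately for the roll angle of Ref. [7] and exclude a bulk centrifugal origin for its threshold shift.

We have not constructed the full pattern in a cylinder. The theory also does not explain the measured crossover radius or the anomalous exponent of the precession frequency. Equation (12) suggests a direct test: just above $\Omega_c$, the quantity $r_*^2/\varepsilon$ should grow linearly with $\Omega-\Omega_c$.

## Appendix A: Proof of Theorem 1

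The method is Bloch-wave reduction, as used for rolls in Ref. [15]. Below, $c$ and $C$ are positive constants independent of $F$ and of the Bloch vector. The symbol $o(1)$ denotes a quantity that can be made as small as desired by shrinking the wave-vector neighborhood under consideration and then $F$.

**Rolls.** Restrict Eq. (1) to fields that depend on $\mathbf k\cdot\mathbf x$ and $z$, are periodic, and are invariant under (S3). In this space the critical eigenvalue is simple. Bifurcation from a simple eigenvalue [16], with (H2), gives a smooth branch of rolls with real amplitude $A$ and

$$
A^2=s(\mathbf k)[1+o(1)].\tag{A1}
$$

The critical eigenvalue of the rolls within this space is $-2A^2[1+o(1)]$. Their mean flow is odd in $z$ and carries no net flux. For $k=k_c+F^{3/2}$ we have $A^2=\varepsilon_\theta+o(F^2)$.

**Reduction.** A Bloch disturbance has the form $\sum_nX_n(z)e^{i(\mathbf K+n\mathbf k)\cdot\mathbf x}$. For a component with wave vector $\rho\mathbf m$, where $|\mathbf m|=1$, we eliminate the pressure by writing

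$$
\mathbf u=-\psi'\,\mathbf m+v\,\hat z\times\mathbf m+i\rho\psi\,\hat z ,
$$

with $\psi=\psi'=v=0$ at the plates. The kinetic energy and the dissipation are polynomials in $\rho$. Because the plates are rigid, both remain positive definite at $\rho=0$. All other terms are of lower order.

The eigenvalue problem is thus given by sectorial forms on a fixed space, with compact resolvent. It depends smoothly on the parameters, and on $\mathbf K$ as long as no $\mathbf K+n\mathbf k$ vanishes. Near $\mathbf K=0$ it is smooth in the polar variables $\mathbf K=\rho\mathbf m$, with $\rho$ of either sign. The component $n=0$ then contains the large-scale mean flow.

Dissipation dominates at large wave vectors, so only a compact set of $\mathbf K$ matters. By (H1) and perturbation theory [17], all eigenvalues satisfy $\mathrm{Re}\,s<-c$, except those continued from components with $|\mathbf K+n\mathbf k|$ near $k_c$. We apply the spectral projection to the corresponding eigenvectors of the basic state. In the resulting basis the critical eigenvalues are those of a smooth matrix $M$, which has three properties:

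1. At $A=0$, $M$ is diagonal with entries $s(\mathbf K+n\mathbf k)$.
2. $M$ can be taken real, because (S3) combined with complex conjugation preserves each wave vector.
3. $M_{nn'}$ has the parity of $n-n'$ in $A$, because translation by half a period reverses $A$ and multiplies $X_n$ by $(-1)^n$.

Two points near the critical circle can differ only by $\pm\mathbf k$ or $\pm2\mathbf k$. There are therefore three cases.

**One critical component.** Let its wave vector $\mathbf q$ make an angle $\phi$ with $\mathbf k$, away from $0$ and $\pm60^\circ$ modulo $180^\circ$. Put $x=q-k_c$. By properties 1 and 3 and the definition of $G$,

$$
M=s(\mathbf q)-A^2[G(\phi)+o(1)]=-S(\phi)-\xi_0^2x^2+o(F^2+x^2).\tag{A2}
$$

This is negative if $S>0$. It is positive at $x=0$ if $S(\phi)<0$, and by continuity such a $\phi$ can be chosen away from the excluded angles.

For rolls of any other wave number, Eqs. (4) and (A1) give $k-k_c=O(F)$ and $A^2\le\varepsilon_\theta+o(F^2)$. If $G(\phi)>0$, then $M\ge-S(\phi)+o(F^2)$ at $x=0$. This proves the last statement of the theorem.

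**Two components differing by $\mathbf k$.** Up to complex conjugation, their wave vectors lie near the angles $60^\circ$ and $120^\circ$ from $\mathbf k$. Their detunings $x_+$ and $x_-$ can be varied independently.

At $F=0$ the off-diagonal entries vanish. Indeed, (S2) combined with a half-period translation fixes the rolls and acts on the two components with opposite signs. Consequently $G$ is continuous at $\pm60^\circ$, and the diagonal entries are

$$
-S(\pm60^\circ)-\xi_0^2x_\pm^2+o(F^2+x_\pm^2).
$$

The off-diagonal entries are of order $AF$. To that order, each is the projection of the quadratic interaction of two critical waves on the third. This projection is symmetric in the two incoming waves, so it depends only on $\mathbf F$ and the outgoing wave vector. It is linear in $\mathbf F$, so by (S1) it equals $F(c_1\cos\theta_j+c_2\sin\theta_j)$.

With the phases chosen so that the vertical velocity is real at $F=0$, (S3) acts as $A_j\to-\bar A_j$. Hence $c_1$ and $c_2$ are imaginary, which is Eq. (6). Linearizing Eq. (6) about $A_1$ in the variables $(A_2,\bar A_3)$ gives the product of the off-diagonal entries,

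$$
\gamma^2F^2A^2\cos(\theta-\chi+120^\circ)\cos(\theta-\chi-120^\circ)+o(F^4)=\Pi+o(F^4).
$$

Under (8), the trace of $M$ is negative and its determinant is positive for all small $x_\pm$. If instead $S(60^\circ)S(-60^\circ)<\Pi$, the determinant is negative at $x_\pm=0$ and one eigenvalue is positive.

**Sidebands.** In the last case the critical components are $\pm\mathbf k+\mathbf K$, with $\mathbf K=\rho\mathbf m$ small. Define

$$
Y_\pm=s(\mathbf k)-s(\mathbf k\pm\mathbf K),\qquad Y=\tfrac12(Y_++Y_-),\qquad Z=\tfrac12(Y_+-Y_-).
$$

We use the sum and difference of the two basis vectors, which are the amplitude and phase modes. Complex conjugation exchanges the two components and reverses $\rho$ at fixed $\mathbf m$. In the new basis the diagonal entries are therefore even in $\rho$, and the off-diagonal entries are odd.

At $\rho=0$ the amplitude entry is $-2A^2[1+o(1)]$. The phase entry is exactly zero, because the translation mode has no mean flow and is admissible for every $\mathbf m$. All corrections due to the rolls carry a factor $A^2=O(F^2)$. Thus

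$$
M=\begin{pmatrix}-2A^2-Y+o(F^2)&-Z+O(F^2\rho)\\[2pt] -Z+O(F^2\rho)&-Y+O(F^2\rho^2)\end{pmatrix}.\tag{A3}
$$

In the original basis the diagonal entries are $s(\mathbf k\pm\mathbf K)-2A^2+o(F^2)$. Comparison with Eq. (A2) shows that $G(\phi)\to2$ as $\phi\to0$.

It remains to show that (A3) is stable for $\rho\neq0$. At fixed $\lambda$ we can write $s(\mathbf q)=-h(q)+F^2s_1(\mathbf q,F)$, where $s_1$ is smooth, $h(k_c)=h'(k_c)=0$, and $h''>0$. In particular $cF^{3/2}\le h'(k)\le CF^{3/2}$.

Put $x_\pm=|\mathbf k\pm\mathbf K|-k$, and let $K_\parallel$ and $K_\perp$ be the components of $\mathbf K$ along and across $\mathbf k$. For small $\rho$ we have $x_++x_-\ge cK_\perp^2$ and $|x_+-x_-|\ge|K_\parallel|$. Convexity of $h$ gives

$$
Y_\pm\ge h'(k)x_\pm+cx_\pm^2-CF^2|\rho| .\tag{A4}
$$

In the average $Y$, the term from $s_1$ that is linear in $\rho$ cancels, leaving $O(F^2\rho^2)$. Since $F^2\ll F^{3/2}$,

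$$
Y\ge c\left(F^{3/2}\rho^2+x_+^2+x_-^2\right)>0.\tag{A5}
$$

Let $Y_0=\max(0,-Y_+,-Y_-)$, so that $|Z|\le Y+Y_0$. The off-diagonal entries of (A3) are then at most $Y+E$ in modulus, where $E=Y_0+CF^2|\rho|$.

Minimizing (A4) over $x_\pm$ gives $E\le C(F^3+F^2|\rho|)=o(F^2)$. Dropping the quadratic term in (A4) and using (A5) gives

$$
E^2\le C\left[F^3(x_+^2+x_-^2)+F^4\rho^2\right]\le CF^{5/2}Y .
$$

The error terms on the diagonal of (A3) change the determinant by $o(F^2)Y$, because $F^2\rho^2\le CF^{1/2}Y$ and $\rho$ is small. Therefore

$$
\det M\ge(2A^2+Y)Y-(Y+E)^2-o(F^2)Y=\left[2A^2-o(F^2)\right]Y>0 .
$$

The trace is negative, so both sideband eigenvalues have negative real part.

To finish, we fix the neighborhoods for the two resonant cases first. We then apply Eq. (A2) on the remaining compact part of the critical circle, and finally take $F$ small. ∎

## Appendix B: Proof of Theorem 2

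Equations (4) and (5) give the identity

$$
S(\phi)=(G-1)(\varepsilon-aF^2)+bF^2\,\mathrm{Re}\left[e^{2i(\theta-\theta_0)}(G-e^{2i\phi})\right].\tag{B1}
$$

**(a)** At $\theta=\theta_0$ this becomes

$$
S/F^2=(G-1)(\lambda-a+b)+2b\sin^2\phi .
$$

Near $\phi=0$ the first term is positive, since $G(0)=2$. Elsewhere the second term dominates when $\lambda-a+b$ is small. In the same limit $S(\pm60^\circ)/F^2\to3b/2$ and $\Pi/F^4\to0$. Both conditions in (8) therefore hold.

**(b)** For every $\theta$,

$$
S(\phi)/F^2\le-(1-G)(\lambda-a)+b\,|G-e^{2i\phi}| .\tag{B2}
$$

If $\lambda>\lambda_*$, the right side is negative at some $\phi$ with $0<G<1$. The last statement of Theorem 1 then applies, uniformly in $\theta$.

**(c)** For $\lambda>a$ put $\zeta=b\,e^{2i(\theta-\theta_0)}/(\lambda-a)$. Then $\min_\phi S=(\lambda-a)F^2J(\zeta)$, where

$$
J(\zeta)=\min_\phi\left\{G-1+\mathrm{Re}\left[\zeta(G-e^{2i\phi})\right]\right\}.
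$$

As a minimum of affine functions, $J$ is concave. The set $\mathcal K=\{J\ge0\}$ is therefore closed and convex.

For $(\Omega,\zeta)$ near $(\Omega_c,0)$, the minimum is attained at a single angle $\phi(\zeta)$ near $\phi_c$, which depends smoothly on $\zeta$. Thus $J$ is smooth there. Its gradient, written as a complex number, is $G-e^{-2i\phi(\zeta)}$. This is close to $1-e^{-2i\phi_c}$, which is nonzero because $G(0)=2$ excludes $\phi_c=0$.

Since $J(0)=-\delta$, the set $\mathcal K$ has a unique point $\zeta_*$ nearest the origin, and $|\zeta_*|=O(\delta)$. At that point $J=0$ and the gradient points along $\zeta_*$. With $\phi_*=\phi(\zeta_*)$, these two facts give

$$
\arg\zeta_*=\arg\left[G(\phi_*)-e^{-2i\phi_*}\right],\qquad
|\zeta_*|=\frac{1-G(\phi_*)}{|G(\phi_*)-e^{2i\phi_*}|}.
$$

By (B2), every point of $\mathcal K$ has $|\zeta|\ge1/\Lambda$. Hence $\phi_*$ attains the infimum in (9), and $\zeta_*$ corresponds to $(\lambda_*,\theta_*)$.

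The gradient of $J$ is nearly constant on a disk whose radius does not depend on $\Omega$. So $J>0$ on the ray beyond $\zeta_*$ within that disk, which is the first condition in (8).

At $\Omega_c$ we have $G(\pm60^\circ)>1$. On a possibly smaller disk it follows that

$$
S(60^\circ)S(-60^\circ)\ge c(\lambda-a)^2F^4,\qquad \Pi\le C(\lambda-a+b)F^4 .
$$

Both conditions in (8) thus hold for $\lambda_2<\lambda<\lambda_*$, with $\lambda_2$ independent of $\Omega$.

Finally, the nearest point is unique, so the part of $\mathcal K$ on the circle $|\zeta|=b/(\lambda-a)$ shrinks to $\zeta_*$ as $\lambda$ increases to $\lambda_*$. Equation (12) follows from $1-e^{-2i\phi}=2\sin\phi\;e^{i(90^\circ-\phi)}$. ∎

## Appendix C: Centrifugal Correction to the Onset

Take a marginal disturbance with vertical velocity $w$ and temperature $\Theta$. Its horizontal velocity components along and across $\mathbf k$ are $iw'/k$ and $iv$. In these axes

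$$
F_\parallel+iF_\perp=Fe^{-i\theta},\qquad U_\parallel+iU_\perp=We^{-i\theta}.
$$

Write $X=(w,v,\Theta)$ and $L=\partial_z^2-k^2$, and let $\langle\cdot\rangle$ denote the integral over $z$. Projecting the linearized Eq. (1) on a real test field $\tilde X$ gives $B_0(\tilde X,X)+iB_1(\tilde X,X)=0$, where

$$
B_0=\Big\langle k^{-2}L\tilde w\,Lw+\tilde vLv-R\tilde\Theta L\Theta-R(\tilde w\Theta+\tilde\Theta w)-\frac{2\Omega}{k}(\tilde w'v+\tilde vw')\Big\rangle ,
$$

$$
\begin{aligned}
B_1=\Big\langle&-\frac{RF_\parallel}{k}\tilde w'\Theta+RF_\perp\tilde v\Theta+RkU_\parallel\tilde\Theta\Theta\\
&+\frac1\sigma\Big[kU_\parallel(\tilde ww-\tilde vv)+\frac{\tilde w'}{k}(U_\parallel w'-U_\parallel'w)+U_\perp'\tilde vw\Big]\Big\rangle .
\end{aligned}
$$

The form $B_0$ is symmetric. Let $X_0$ be its null vector at $R_c$, and expand $X=X_0+iX_1+\cdots$ and $R=R_c+R_2+\cdots$ in powers of $F$. Define the linear forms $f=B_1(\cdot,X_0)$ and $\ell=B_1(X_0,\cdot)$.

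The form $B_1$ reverses parity in $z$, and by (H1) $B_0$ is invertible on the parity opposite to that of $X_0$. The first order therefore gives $X_1=-B_0^{-1}f$. At second order we test with $X_0$ and use $\partial_RB_0(X_0,X_0)=-\langle w_0\Theta_0\rangle$. This gives the exact formula

$$
F^2\left[a-b\cos2(\theta-\theta_0)\right]=\frac{R_2}{R_c}=\frac{\ell^{T}B_0^{-1}f}{R_c\langle w_0\Theta_0\rangle}.\tag{C1}
$$

To evaluate it, put $y=2z$ and $p=1-y^2$. The large basis of Table I is

- for $X_0$: $w\in p^2\{1,y^2\}$, $\Theta\in p\{1,y^2\}$, $v\in p\{y,y^3\}$;
- for $X_1$: $w\in p^2\{y,y^3\}$, $\Theta\in p\{y,y^3\}$, $v\in p\{1,y^2,y^4\}$;
- for the LSC: $W\in p\{y,y^3\}$.

The small basis omits the last element of each set. We take $k$ to be the critical wave number to two digits. Every integral reduces to

$$
\langle y^{2j}p^m\rangle=\frac{2^m\,m!}{(2j+1)(2j+3)\cdots(2j+2m+1)} .
$$

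For $\Omega=16.25$ and $k=3.5$, the large basis gives $R_c=2174.7$, $R_c\langle w_0\Theta_0\rangle=40.74$, and

$$
\begin{aligned}
w_0&=p^2(1+0.1864y^2),\\
v_0&=yp\,(1.5996-0.5656y^2),\\
\Theta_0&=p\,(0.041902-0.015311y^2),\\
W&=10^{-3}RF\,yp\left[(10.931-11.535i)+(4.843+4.262i)y^2\right].
\end{aligned}
$$

On the basis for $X_1$, the nonzero blocks of $B_0$ are the following and their transposes:

$$
B_{ww}=\begin{pmatrix}15.645&4.676\\4.676&5.126\end{pmatrix},\qquad
B_{\Theta\Theta}=R_c\begin{pmatrix}4.1333&1.6825\\1.6825&1.3097\end{pmatrix},
$$

$$
B_{w\Theta}=-R_c\begin{pmatrix}0.050794&0.013853\\0.013853&0.005328\end{pmatrix},\qquad
B_{wv}=-\begin{pmatrix}2.8299&-0.9433&-0.6003\\0.9433&-0.0858&-0.1649\end{pmatrix},
$$

$$
B_{vv}=-\begin{pmatrix}11.8667&2&0.7683\\2&1.9873&1.2081\\0.7683&1.2081&0.9766\end{pmatrix}.
$$

Write $f=10^{-3}R_c(F_\parallel f_\parallel+F_\perp f_\perp)$, and similarly for $\ell$. The components are listed in Table II.

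**Table II.** Components of $f$ and $\ell$ for $\sigma=0.88$ and $\Omega=16.25$.

| basis function | $f_\parallel$ | $f_\perp$ | $\ell_\parallel$ | $\ell_\perp$ |
|---|---|---|---|---|
| $w=yp^2$ | −4.974 | −1.717 | 3.493 | 2.950 |
| $w=y^3p^2$ | −1.872 | −0.550 | 0.194 | −0.228 |
| $\Theta=yp$ | 177.82 | 152.05 | 351.97 | 259.56 |
| $\Theta=y^3p$ | 48.33 | 37.79 | 108.35 | 71.89 |
| $v=p$ | −10.763 | 26.697 | −3.561 | −3.043 |
| $v=y^2p$ | −1.050 | 2.437 | −0.969 | −0.758 |
| $v=y^4p$ | −0.269 | 0.594 | −0.372 | −0.272 |

Block elimination gives

$$
\ell^TB_0^{-1}f=10^{-6}R_c^2\left(5.08F_\parallel^2+13.42F_\parallel F_\perp+8.08F_\perp^2\right).
$$

Equation (C1) then becomes

$$
a-b\cos2(\theta-\theta_0)=0.590\cos^2\theta-1.557\cos\theta\sin\theta+0.938\sin^2\theta ,
$$

so that $a=0.764$, $b=0.798$, and $\theta_0=38.7^\circ$. The other rows of Table I follow in the same way from the small basis.
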